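\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\epsilon}

\title{Stable Matching: How Long Can the Preference Lists Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roth and Peranson conjectured that in a large market with short preference lists, almost no agent has more than one stable partner. Immorlica and Mahdian proved this in the popularity model, where the agents on one side each draw $k$ choices from an arbitrary common distribution and the other side's preferences are arbitrary. With $n$ agents per side, their bound on the number of exceptions is $O(kn/\ln n)$. Two questions remain:
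\begin{itemize}
\item How many exceptions can there really be?
\item How long can the lists be before the conclusion fails?
\end{itemize}
We show that for every distribution and all preferences on the other side, with high probability, the number of exceptions is at most $e^{4\sqrt k}\,\mathrm{poly}(k,\ln n)$. This is polylogarithmic for constant $k$, and it is $o(n)$ for lists of length up to $(\frac1{16}-o(1))\ln^2 n$. Both the exponent $\sqrt k$ and the length $\ln^2 n$ are optimal up to constant factors. The upper bound also covers many-to-one markets. One step of the proof shares a counting observation with Agarwal and Cole's analysis of Deferred Acceptance.
\end{abstract}

\section{Introduction}

Consider a residency match in which each doctor ranks $k$ hospitals. Does it matter which side proposes? For how many participants does the choice of stable matching make any difference?

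Roth and Peranson~\cite{RP99} found that in the National Resident Matching Program it made a difference to very few. This is important for incentives: in a one-to-one market, an agent with a unique stable partner gains nothing by a unilateral misreport to the Deferred Acceptance (DA) algorithm~\cite{RS90}. With complete uniformly random lists, by contrast, a typical agent has many stable partners~\cite{KMP90}. Roth and Peranson attributed the difference to short lists. They conjectured that for random lists of fixed length, the fraction of agents with several stable partners tends to zero.

Immorlica and Mahdian~\cite{IM15} proved the conjecture in the more general \emph{popularity model}. Each hospital has a popularity, each doctor forms her list by $k$ draws weighted by popularity, and the hospitals' preferences are arbitrary. Kojima and Pathak~\cite{KP09} extended the result to hospitals with several positions.

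Quantitatively, these theorems are far from what is observed. For general popularities, they bound the number of agents with several stable partners by $O(kn/\ln n)$. For equal popularities, Immorlica and Mahdian obtained $e^{k+1}+k^2$. Neither bound says anything once $k$ reaches $\ln n$, which is less than $11$ in a market with 40,000 doctors. To our knowledge, the true number of exceptions and the true range of list lengths in this model have remained open.

We answer both questions, up to constants in the exponent and polylogarithmic factors. The first two results below hold for all popularities and all hospital preferences.
\begin{enumerate}
\item In a one-to-one market, with high probability (w.h.p.), only $O(k^5e^{4\sqrt k}\ln^5 n)$ agents have more than one stable partner. For constant $k$, this improves $O(n/\ln n)$ to $O(\ln^5 n)$. The conclusion of Roth and Peranson follows whenever $k\le(\frac1{16}-\delta)\ln^2 n$ for a constant $\delta>0$.
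\item If hospitals have up to $d$ positions, where $d$ is a constant, the same bound holds with $e^{4\sqrt{dk}}$ in place of $e^{4\sqrt k}$.
\item With $k=\lceil100\ln^2 n\rceil$, a constant fraction of the agents can have several stable partners. Hence neither the exponent $\sqrt k$ nor the range $\ln^2 n$ can be improved by more than a constant factor.
\end{enumerate}

The upper bounds come from a lemma showing that w.h.p.\ the departure of any one doctor affects few others. One step of its proof parallels an argument that Agarwal and Cole~\cite{AC22} used for a different purpose, namely to bound the agents' losses in Lee's model of correlated utilities~\cite{Lee16}. They cut the run of DA at one agent and observed that the top of the market can absorb only as many proposers as it has members. They then let an adversary decide which proposers are absorbed, and showed that what remains can be compared with independent trials.

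We use popularity where they use public ratings. The $2i$ most popular hospitals can hold only $2di$ doctors, and we bound the chance that the $i$th hospital gets past these doctors, whoever they are. Our adversary also chooses the stable matching from which the run starts. Allowing this requires a bound on the expected number of stable matchings, which we prove as well. We use the counting observation of~\cite{AC22} but none of its theorems.

\paragraph*{Other related work}
For uniformly random preferences on \emph{both} sides, Kanoria, Min and Qian~\cite{KMQ21} identified $\ln^2 n$ as the list length at which the market changes character. Below it, roughly an $e^{-\sqrt k}$ fraction of the agents is unmatched. Potukuchi and Singh~\cite{PS25} and Pittel~\cite{Pittel24} studied the threshold for a stable matching to be perfect. The scales $\sqrt k$ and $\ln^2 n$ come from this line of work, and our lower bound is in its spirit. What is new here is that these scales still govern the market when the popularities and the hospitals' preferences are chosen adversarially.

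Ashlagi, Kanoria and Leshno~\cite{AKL17} showed that with complete uniformly random lists, a slight imbalance leaves most agents with a unique stable partner. Gimbert, Mathieu and Mauras~\cite{GMM19} bounded the number of stable pairs for complete popularity-based lists. Some assumption on the doctors' lists is necessary: if the entries of a list may be arbitrarily correlated, then even lists of length two can give a constant fraction of the agents several stable partners~\cite{IM15}.

We also use several classical tools. Conditioning on the stability of a fixed matching goes back to Knuth~\cite{Knuth76} and Pittel~\cite{Pittel89}. The cycles in Section~\ref{sec:count} are the rotations of Irving and Leather~\cite{IL86}. Vacancy chains were studied by Blum, Roth and Rothblum~\cite{BRR97}, and rejection chains underlie the proofs in~\cite{KMP90,IM15,KP09}.

\paragraph*{Roadmap}
Section~\ref{sec:prelim} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proof} proves the upper bound, using a count of stable matchings proved in Section~\ref{sec:count}. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:disc} lists open problems. Three estimates concerning a single preference list are proved in Appendix~\ref{sec:app}.

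\section{Preliminaries}\label{sec:prelim}

\subsection{Stable Matching and the Deferred Acceptance Algorithm}

There are at most $n$ doctors and $N\le n$ hospitals, where $n\ge2$. Each hospital has between $1$ and $d$ positions. Each agent has a strictly ordered list of acceptable agents on the other side.

\begin{defn}[Matching]
A \emph{matching} $\mu$ assigns each doctor $j$ to at most one hospital $\mu(j)$. Each hospital $v$ receives a set $\mu(v)$ of doctors from its own list, no larger than its number of positions.
\end{defn}

\begin{defn}[Reach]
Hospital $v$ \emph{reaches} doctor $j$ in $\mu$ if $j$ is on its list, and either $v$ has an unfilled position or it ranks $j$ at least as high as the worst doctor in $\mu(v)$. Let $O_\mu(j)$ be the set of hospitals that reach $j$.
\end{defn}

\begin{defn}[Stable matching]
$\mu$ is \emph{stable} if, for each matched doctor $j$, the first member of $O_\mu(j)$ on her list is $\mu(j)$, and no unmatched doctor $j$ lists a member of $O_\mu(j)$. A doctor is \emph{ambiguous} if her partner is not the same in all stable matchings.
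\end{defn}

This is the usual notion of stability, arranged so that $O_\mu(j)$ does not depend on the doctors' lists.

In hospital-proposing DA, a hospital with an unfilled position makes an offer to the next doctor on its list. Each doctor holds the best acceptable offer she has received and rejects the others. Doctor-proposing DA is analogous. We will use the following standard facts~\cite{GS62,RS90}.

\begin{obs}\label{obs:std}\hspace{0pt}
\begin{enumerate}
\item Doctor-proposing DA yields a stable matching $\mu^D$ that is best for every doctor. Hospital-proposing DA yields a stable matching $\mu^H$ that is worst for every doctor, and each hospital makes offers to exactly the doctors it reaches in $\mu^H$. The order of the proposals is immaterial.
\item All stable matchings match the same doctors, and give each hospital the same number of doctors.
\item Giving each doctor her best partner in a nonempty family of stable matchings yields a stable matching, the \emph{join} of the family.
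\item Suppose one doctor's list is cut short. The new outcome of hospital-proposing DA is obtained by having her reject her partner, if that partner was cut, and continuing the old run. In particular, no other doctor becomes worse off.
\end{enumerate}
\end{obs}

\subsection{The Popularity Model and Useful Notation}

The hospitals $h_1,\dots,h_N$ have popularities $p_1\ge\dots\ge p_N>0$. We call $i$ the \emph{index} of $h_i$. We also write $p_v$ for the popularity of hospital $v$, and $p(O)$ for the total popularity of a set $O$.

The hospitals' lists are arbitrary but fixed. Each doctor independently orders the hospitals by drawing them without replacement, with probabilities proportional to popularity. Her list consists of her first $k$ draws.

We assume $N>k$, for otherwise at most $dk$ doctors are matched. We scale the popularities so that
\begin{equation}\label{eq:norm}
\sum_{i\ge k}p_i=1.
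\end{equation}
Thus, at each of a doctor's first $k$ draws, the undrawn hospitals have total popularity at least $1$.

\begin{obs}\label{obs:double}
If $i_0\ge 2k$ and $i_{t+1}\ge2i_t$ for each $t$, then $\sum_t i_tp_{i_t}\le2$. In particular, $p_i\le 1/(2k)$ for $i\ge4k$.
\end{obs}

Indeed, the intervals $(i_t/2,i_t]$ are disjoint and contain only indices exceeding $k$, and the $t$th interval has total popularity at least $i_tp_{i_t}/2$.

For a fixed matching $\mu$, stability imposes a separate condition on each doctor's list. This gives the independence we need.

\begin{obs}\label{obs:indep}
Conditioned on a fixed matching $\mu$ being stable, the doctors' lists are independent. They remain independent given the answers to any adaptive sequence of questions, each of which concerns a single doctor's list.
\end{obs}

The next claim bounds the chance that a doctor accepts a new offer. The \emph{odds} of an event of probability $x$ are $x/(1-x)$.

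\begin{claim}\label{clm:list}
Consider one doctor, a set $O$ of hospitals, and a hospital $v\notin O$ with $p_v\le1/(2k)$.
\begin{enumerate}
\item[(a)] Suppose her list has a prescribed length of at most $k$. Condition on her listing a given $u\in O$, and on any information about which members of $O$ precede $u$ and in what order. Then the odds that $v$ precedes all of $O$ are at most $p_v/p(O)$.
\item[(b)] Under the same conditioning, these odds are also at most $2kp_v$.
\item[(c)] Suppose her list has length $k$, and condition instead on its containing no member of $O$. Then she lists $v$ with probability at least $p_v/(2k)$.
\end{enumerate}
\end{claim}

\section{Bounds in the Popularity Model}\label{sec:results}

\begin{theorem}\label{thm:main}
For any constant $c>0$, all popularities and all hospital lists, with probability at least $1-n^{-c}$, the number of ambiguous doctors is
\[
O\big(d^3k^5\,e^{4\sqrt{dk}+4d}\,\ln^5 n\big).
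\]
The hidden constant depends only on $c$.
\end{theorem}

Taking $c=1$ gives the same bound on the expectation. The bound also applies to the number of hospitals whose set of doctors varies among the stable matchings, since in $\mu^H$ each such hospital holds an ambiguous doctor.

\begin{cor}
Let $d$ and $0<\delta<1$ be constants. The expected number of ambiguous doctors is $O(\ln^5 n)$ if $k$ is constant, at most $n^{o(1)}$ if $k=o(\ln^2 n)$, and at most $n^{1-\delta+o(1)}$ if $k\le(1-\delta)^2\ln^2 n/(16d)$.
\end{cor}

The next theorem shows that $e^{4\sqrt k}$ cannot be replaced by $e^{o(\sqrt k)}$.

\begin{theorem}\label{thm:lower}
For large enough $n$ and $k=\lceil100\ln^2 n\rceil$, there is a one-to-one market with $n$ doctors and $n$ equally popular hospitals in which the expected number of ambiguous doctors is at least $n/20$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

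We first describe the argument informally. When a doctor leaves, her hospital hires a replacement, whose former hospital hires a replacement, and so on. Our main task is to show that this chain ends quickly.

Call a matched doctor weak if the hospitals that reach her have total popularity below a threshold $\eps$. A doctor with so few offers had a chance of about $e^{-k\eps}$ or more of being unmatched. So a hospital that is likely to hire a weak doctor should also have a fair chance of hiring an unmatched one, which ends the chain.

Any other matched doctor accepts an offer from $h_i$ with odds at most $p_i/\eps$. The hospitals $h_1,\dots,h_{2i}$ hold at most $2di$ doctors. So $h_i$ gets past all the non-weak ones among them with probability at least $e^{-2dip_i/\eps}$. If it then hires a non-weak matched doctor, the vacancy moves to a hospital whose index is more than $2i$. By Observation~\ref{obs:double}, an entire sequence of such moves costs a factor of only $e^{-4d/\eps}$. Balancing this against $e^{-k\eps}$ gives the bound $e^{4\sqrt{dk}}$.

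The obstacle is conditioning: the event that DA outputs a particular matching ties the doctors' lists together. We therefore let an adversary choose the starting matching $\mu$, and condition only on $\mu$ being stable. The lists are then independent, at the price of a factor equal to the expected number of stable matchings.

We now make this precise.

\begin{defn}[Vacancy chain]
Let $\mu$ be stable and let $m$ be a matched doctor. In the \emph{chain from $(\mu,m)$}, $m$ leaves the market and $\mu(m)$ takes the first \emph{turn}. In its turn, a hospital makes offers, in order, to the doctors on its list other than $m$ whom it has not yet reached, until one accepts. It has then reached all of these doctors. A doctor accepts if she lists the hospital and prefers it to her current partner, if any. If the accepting doctor had a partner, that hospital takes the next turn. If she had none, or if nobody accepts, the chain ends.
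\end{defn}

The first lemma, proved in Section~\ref{sec:count}, bounds the price of the adversary's choice.

\begin{lemma}\label{lem:count}
Suppose each doctor's list has a prescribed length of at most $k$; the lengths may differ. Then the expected number of stable matchings is at most $Z_k=2(n^2+1)^{24dk(1+\ln n)}$.
\end{lemma}

We will need this lemma for lengths up to $k+1$, so we let $Z=Z_{k+1}$. The other parameters are
\begin{align*}
&\lambda=2\sqrt{d/k}, &&\eps=\lambda/(1+\lambda), &&\rho=(1-\eps)^k/k,\\
&A=\lceil3/\rho\rceil, &&\Lambda=\lceil\ln Z+(c+4)\ln n\rceil, &&K=4kA\Lambda,\\
&\beta=1/(1+4k^2A), &&\pi=\beta e^{-4d/\eps-1}, &&\ell=\lceil\log_2n\rceil\,\lceil\Lambda/\pi\rceil.
\end{align*}
Note that $1/\rho=k(1+\lambda)^k\le ke^{2\sqrt{dk}}$ and $4d/\eps=4d+2\sqrt{dk}$. Therefore
\begin{equation}\label{eq:sizes}
\Lambda=O(dk\ln^2n)\qquad\text{and}\qquad K+\ell=O\big(dk^4e^{4\sqrt{dk}+4d}\ln^3n\big).
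\end{equation}
A hospital, or a turn it takes, is \emph{light} if the hospital's index exceeds $K$. By Observation~\ref{obs:double}, Claim~\ref{clm:list} applies to every light hospital. Our key lemma is the following.

\begin{lemma}\label{lem:key}
With probability at least $1-(n^3+n)Ze^{-\Lambda}$, for every stable matching $\mu$ and every matched doctor $m$, the chain from $(\mu,m)$ has at most $\ell$ light turns.
\end{lemma}

We first deduce the theorem from these two lemmas.

\begin{proof} (Of Theorem~\ref{thm:main}.)
By Lemma~\ref{lem:count} and Markov's inequality, there are more than $e^\Lambda$ stable matchings with probability at most $Ze^{-\Lambda}$. Assume this does not happen, and that the conclusion of Lemma~\ref{lem:key} holds. The total failure probability is at most $(n^3+n+1)n^{-c-4}\le n^{-c}$.

Let $m$ be an ambiguous doctor. Cut her list just after $\mu^D(m)$, and let $\mu^m$ be the outcome of hospital-proposing DA in the cut market. As $\mu^D$ is stable in the cut market, $m$ is matched in $\mu^m$, by Observation~\ref{obs:std}(2). She prefers her partner there to every hospital that was cut, so $\mu^m$ is stable in the original market too.

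Let $\Delta_m$ be the set of doctors whose partners in $\mu^m$ and $\mu^H$ differ. Then $m\in\Delta_m$, because $\mu^H(m)$ was cut.

Cutting $m$'s entire list produces the chain from $(\mu^H,m)$. By Observation~\ref{obs:std}(4), every other doctor's partner in $\mu^m$ lies, in her order, between her partner in $\mu^H$ and her partner at the end of this chain. So each doctor in $\Delta_m$ leaves her $\mu^H$-partner during the chain, and that hospital takes a turn. At most $K+\ell$ distinct hospitals take turns. Hence $|\Delta_m|\le d(K+\ell)$.

The sets $\Delta_m$ cover the ambiguous doctors. Choose a minimal subcover $\Delta_{m_1},\dots,\Delta_{m_a}$. For $I\subseteq\{1,\dots,a\}$, the join of $\mu^H$ and the matchings $\mu^{m_s}$, $s\in I$, differs from $\mu^H$ exactly on $\bigcup_{s\in I}\Delta_{m_s}$. By minimality, these $2^a$ unions are distinct, so $2^a\le e^\Lambda$.

Thus at most $(\Lambda/\ln2)\cdot d(K+\ell)$ doctors are ambiguous. The theorem follows from~\eqref{eq:sizes}.
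\end{proof}

The proof of Lemma~\ref{lem:key} rests on three claims. The first shows that weak doctors are accompanied by unmatched ones.

\begin{defn}[Weak, guarded]
A doctor $j$ is \emph{weak} in $\mu$ if she is matched and $p(O_\mu(j))<\eps$. For a set $J$ of doctors, let $W_J(\mu)$ and $U_J(\mu)$ be its numbers of weak and unmatched doctors. The matching $\mu$ is \emph{guarded} if
\[
W_J(\mu)<A\,(\Lambda+U_J(\mu))
\]
for every set $J$ of consecutive doctors on a hospital's list.
\end{defn}

Whether $\mu$ is guarded does not depend on the doctors' lists.

\begin{claim}\label{clm:guard}
With probability at least $1-n^3Ze^{-\Lambda}$, every stable matching is guarded.
\end{claim}

\begin{proof}
Fix $J$. Consider a second market in which each doctor in $J$ independently has her list extended to length $k+1$ with probability $1/2$. Write $\Pr'$ for probabilities in this market. For a fixed $\mu$, we compare the probabilities that a doctor $j\in J$ meets her stability condition in the two markets.

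If $j$ is unmatched, her probability in the second market is at least half that in the first. If she is matched, it is no smaller.

Now suppose $j$ is weak, and let $u=\mu(j)$ and $O=O_\mu(j)$. Let $\mathcal A_t$ be the event that her first $t$ draws avoid $O$, and let $R_t$ be the undrawn popularity just before draw $t$. The probability that she first meets $O$ at draw $t$, and does so by drawing $u$, is
\[
f_t=\mathrm E[\mathbf 1_{\mathcal A_{t-1}}\,p_u/R_t].
\]
For $t\le k$ we have $R_{t+1}\le R_t$ and $R_t\ge1$, so
\[
f_{t+1}\ \ge\ \mathrm E[\mathbf 1_{\mathcal A_t}\,p_u/R_t]
\ =\ \mathrm E\big[\mathbf 1_{\mathcal A_{t-1}}(1-p(O)/R_t)\,p_u/R_t\big]\ \ge\ (1-\eps)f_t.
\]
Hence $f_{k+1}\ge\rho\,(f_1+\dots+f_k)$, and her probability grows by a factor of at least $1+\rho/2$.

Multiplying over the doctors, summing over $\mu$, and applying Lemma~\ref{lem:count} to the second market, we obtain
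\[
\sum_\mu\Pr[\mu\text{ is stable}]\,(1+\rho/2)^{W_J(\mu)}\,2^{-U_J(\mu)}\ \le\ \sum_\mu{\Pr}'[\mu\text{ is stable}]\ \le\ Z.
\]
Since $\ln(1+\rho/2)\ge\rho/3\ge1/A$, a matching with $W_J\ge A(\Lambda+U_J)$ has $(1+\rho/2)^{W_J}2^{-U_J}\ge e^\Lambda$. So the probability that some such matching is stable is at most $Ze^{-\Lambda}$. There are at most $n^3$ choices of $J$.
\end{proof}

For the next two claims, fix a guarded matching $\mu$ and a matched doctor $m$, condition on $\mu$ being stable, and run the chain from $(\mu,m)$. The word ``weak'' always refers to $\mu$. The \emph{history} is the sequence of answers to the offers made so far. Our bounds will hold for every history, so it does not matter which doctors the popular hospitals have come to hold. For $i>K$, let
\[
\gamma_i=2d\,ip_i/\eps+2kA\Lambda\,p_i.
\]

\begin{claim}\label{clm:turn}
Suppose a light hospital $h_i$ begins a turn. Given any history, let $x$ be the probability that the chain ends in this turn, and let $z$ be the probability that the next turn is taken by a hospital of index greater than $2i$. Then $x/\beta+z\ge e^{-\gamma_i}$.
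\end{claim}

\begin{proof}
The \emph{candidates} are the doctors on $h_i$'s list, other than $m$, whom it has not yet reached. By Observation~\ref{obs:indep}, given the history, the events that the individual candidates would accept $h_i$ are independent.

Let $j$ be a candidate and let $O\supseteq O_\mu(j)$ be the set of hospitals that have reached her so far. If $j$ is unmatched, all we know about her is that her list avoids $O$. If she is matched, all we know is that she lists $\mu(j)$, together with some information about which members of $O$ precede $\mu(j)$ and in what order. In that case she accepts exactly if $h_i$ precedes all of $O$. So, by Claim~\ref{clm:list},
\begin{itemize}
\item a matched candidate who is not weak would accept with odds at most $p_i/\eps$;
\item a weak candidate would accept with odds at most $2kp_i$;
\item an unmatched candidate would accept with probability at least $p_i/(2k)$.
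\end{itemize}

Let $B$ consist of the non-weak candidates currently held by $h_1,\dots,h_{2i}$, together with the first $A\Lambda$ weak candidates on $h_i$'s list (or all of them, if there are fewer). The first group has at most $2di$ members. An event with odds at most $o$ fails to occur with probability at least $e^{-o}$. So with probability at least $e^{-\gamma_i}$, no member of $B$ would accept.

In that case, the chain ends, or $h_i$ hires from a hospital of index greater than $2i$, or it hires a weak candidate outside $B$. Writing $y$ for the probability of the last outcome, we have
\begin{equation}\label{eq:xyz}
x+y+z\ge e^{-\gamma_i}.
\end{equation}

It remains to bound $y$. Consider the $r$th weak candidate, where $r>A\Lambda$. As $\mu$ is guarded, at least $\lceil r/A\rceil-\Lambda$ unmatched candidates precede her. Designate the $(\lceil r/A\rceil-\Lambda)$th unmatched candidate as her \emph{guard}. Each doctor guards at most $A$ others.

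For a guard $g$, let $q_g$ be the probability that $g$ receives an offer in this turn. A weak candidate can be hired only if her guard has received an offer and she herself would accept, and these two events are independent. Therefore $y\le A\cdot2kp_i\sum_gq_g$. On the other hand, hiring a guard ends the chain, so $x\ge\frac{p_i}{2k}\sum_gq_g$. Hence $y\le4k^2Ax$, and the claim follows from~\eqref{eq:xyz}.
\end{proof}

\begin{claim}\label{clm:descent}
Suppose a light turn begins. Given any history, with probability at least $\pi$, the chain ends within $\lceil\log_2n\rceil$ turns, counting this one.
\end{claim}

\begin{proof}
A \emph{descent} from $i$ is a sequence of indices $i=i_0,i_1,\dots$ with $i_{t+1}>2i_t$. Let $\Gamma_i$ be the maximum of $\sum_t\gamma_{i_t}$ over the descents from $i$. Then $\Gamma_i\ge\gamma_i$, and $\Gamma_{i'}\le\Gamma_i-\gamma_i$ whenever $i'>2i$.

We show, by downward induction on $i>K$, that when $h_i$ begins a turn, the indices of all the remaining turns form a descent from $i$ with probability at least $\beta e^{-\Gamma_i}$. With $x$ and $z$ as in Claim~\ref{clm:turn}, the inductive hypothesis shows that this probability is at least
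\[
x+z\,\beta e^{-(\Gamma_i-\gamma_i)}\ \ge\ \beta e^{-(\Gamma_i-\gamma_i)}(x/\beta+z)\ \ge\ \beta e^{-\Gamma_i}.
\]
When $2i\ge N$ we have $z=0$, so this also covers the base case.

By Observation~\ref{obs:double}, a descent from $i>K$ satisfies $\sum_ti_tp_{i_t}\le2$, and hence $\sum_tp_{i_t}\le2/K$. Thus
\[
\Gamma_i\le4d/\eps+4kA\Lambda/K=4d/\eps+1.
\]
Finally, such a descent has at most $\log_2n$ terms.
\end{proof}

\begin{proof} (Of Lemma~\ref{lem:key}.)
Fix a guarded $\mu$ and a matched doctor $m$. Divide the light turns of the chain into consecutive groups of $\lceil\log_2n\rceil$. By Claim~\ref{clm:descent}, once a group begins, the next one begins with conditional probability at most $1-\pi$. So, conditioned on $\mu$ being stable, the chain has more than $\ell$ light turns with probability at most $(1-\pi)^{\Lambda/\pi}\le e^{-\Lambda}$.

Multiply by $\Pr[\mu\text{ is stable}]$ and sum over $\mu$ and $m$. By Lemma~\ref{lem:count}, the probability that some guarded stable matching has a chain this long is at most $nZe^{-\Lambda}$. Claim~\ref{clm:guard} completes the proof.
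\end{proof}

\section{Counting the Stable Matchings}\label{sec:count}

In this section we prove Lemma~\ref{lem:count}. Each list has a prescribed length of at most $k$, and the popularities are scaled as in~\eqref{eq:norm} for this $k$.

\begin{defn}[Cycles]
Let $\mu$ be stable. For a hospital $v$, consider the first doctor $j$ on its list whom it does not reach, and who lists $v$ and prefers it to her partner, if any. If $j$ exists and is matched, draw an arc from $v$ to $\mu(j)$. The \emph{cycles} of $\mu$ are the cycles of this directed graph.
\end{defn}

Each hospital has at most one outgoing arc, so the cycles are disjoint. We show that few stable matchings have few cycles, and then that a given matching, if stable, usually has few cycles.

\begin{claim}\label{clm:sig}
For any preferences and any $g\ge0$, at most $(n^2+1)^g$ stable matchings have at most $g$ cycles.
\end{claim}

\begin{proof}
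For each stable matching, pick one hospital on each of its cycles, and pair that hospital with its worst doctor. Call this set of pairs the matching's \emph{signature}. There are at most $(n^2+1)^g$ sets of at most $g$ pairs, so it suffices to show that distinct stable matchings $\mu$ and $\mu'$ have distinct signatures.

Let $\sigma$ be their join. Without loss of generality $\sigma\ne\mu$. Let $V$ be the nonempty set of hospitals $v$ with $\sigma(v)\ne\mu(v)$, and let $v\in V$. By Observation~\ref{obs:std}(2), there is a doctor $j\in\sigma(v)\setminus\mu(v)$. She belongs to $\mu'(v)$ and prefers $v$ to $\mu(j)$. So $v$ does not reach her in $\mu$. It follows that $v$'s worst doctor in $\mu'$ differs from its worst doctor in $\mu$.

It also follows that the doctor $j'$ who determines $v$'s arc in $\mu$ exists, and that $v$ ranks her at least as high as $j$. Thus $v$ reaches $j'$ in $\sigma$, so she is strictly better off in $\sigma$ than in $\mu$. By Observation~\ref{obs:std}(2), she is matched in $\mu$, and $\mu(j')\in V$.

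So every hospital in $V$ has an arc into $V$, and $V$ contains a cycle of $\mu$. The pair picked from this cycle is in the signature of $\mu$, but cannot be in that of $\mu'$.
\end{proof}

\begin{claim}\label{clm:cycles}
Conditioned on a fixed matching $\mu$ being stable, its expected number of cycles is at most $12dk(1+\ln n)$.
\end{claim}

\begin{proof}
At most $4k$ cycles use only hospitals of index at most $4k$. To count the others, let $i_b=4k\cdot2^b$ for $b\ge0$, and let \emph{block} $b$ consist of the hospitals with indices in $(i_b,2i_b]$. We consider only nonempty blocks.

Fix $b$ and a hospital $w$ of index at most $2i_b$. Follow the arcs from $w$, stopping when there is no arc or when an arc returns to a hospital already visited. To find a hospital's arc, ask the doctors it does not reach, in order, whether they would accept it, until one says yes. Let $\mathcal E(b,w,r)$ be the event that the walk visits an $r$th hospital from block $b$, and that this hospital's arc goes to $w$.

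When the walk arrives at this $r$th hospital $v$, no question about $v$ has been asked. Also, the doctors in $\mu(w)$ have said no to every question, since a yes would have stopped the walk. By Observation~\ref{obs:indep} and Claim~\ref{clm:list}(b), each of them whom $v$ does not reach prefers $v$ to $w$ with probability at most $2kp_v$. Therefore
\[
\Pr[\mathcal E(b,w,r)]\le2dk\,p_{i_b}.
\]

Consider a cycle whose largest index lies in block $b$, and which contains $r$ hospitals from that block. It makes $\mathcal E(b,w,r)$ occur for $r$ different hospitals $w$ on the cycle, namely the successors of these $r$ hospitals. Hence the expected number of cycles is at most
\[
4k+\sum_b\sum_{r=1}^n\frac1r\cdot2i_b\cdot2dk\,p_{i_b}\ \le\ 4k+8dk(1+\ln n),
\]
where we used Observation~\ref{obs:double}.
\end{proof}

\begin{proof} (Of Lemma~\ref{lem:count}.)
Let $g=24dk(1+\ln n)$. By Claim~\ref{clm:cycles} and Markov's inequality, for every $\mu$,
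\[
\Pr[\mu\text{ is stable}]\le2\Pr[\mu\text{ is stable and has at most $g$ cycles}].
\]
Sum over $\mu$ and apply Claim~\ref{clm:sig}.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

\begin{proof} (Of Theorem~\ref{thm:lower}.)
We choose the hospitals' lists at random; by averaging, some fixed choice does at least as well. Each hospital gives each doctor an independent uniform score in $[0,1]$, and ranks all the doctors in increasing order of score. Let $\theta=4\ln n/k\le1/(25\ln n)$. A pair, or a proposal, is \emph{excellent} if its score is at most $\theta$. We reveal lists and scores only as proposals are made.

In doctor-proposing DA, if $r$ hospitals have not yet had a proposal, the next proposal goes to one of them with probability at least $r/n$. When $r=0$ the algorithm has finished. So the expected number of proposals is at most $n(1+\ln n)$. Consequently, the expected number of excellent pairs in $\mu^D$ is at most $\theta n(1+\ln n)\le(0.04+o(1))n$.

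Now fix a hospital $v$, and run doctor-proposing DA with $v$ rejecting every proposal that is not excellent. Stop at the first of the following events:
\begin{enumerate}
\item[(i)] $v$ receives an excellent proposal;
\item[(ii)] $\lceil n/10\rceil$ excellent proposals have been made, none of them to $v$;
\item[(iii)] some doctor has been rejected by her whole list.
\end{enumerate}
One of these must occur, because the other $n-1$ hospitals cannot hold all $n$ doctors.

Consider (iii). Whenever a given doctor proposes, with probability at least $0.8\,\theta$ her proposal is excellent and goes to a hospital that has had no excellent proposal. She is then accepted, and only an excellent proposal can displace her. At most $\lceil n/10\rceil$ of these are made before we stop, and each goes to her hospital with probability at most $1/(n-k)$. So she is displaced with probability at most $0.2$. Thus, given the past, each of her proposals survives until we stop with probability at least $\theta/2$. Hence (iii) has probability at most $n(1-\theta/2)^k\le1/n$.

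Consider (ii). With probability $1-o(1)$, $v$ rejects fewer than $\sqrt n$ doctors before we stop, since each proposal it receives is excellent with probability $\theta$. These doctors make at most $k\sqrt n=o(n)$ proposals in total. Every excellent proposal by a doctor who has not yet proposed to $v$ goes to $v$ with probability at least $1/n$. Hence (ii) has probability at most $e^{-1/10}+o(1)$.

So (i) has probability at least $0.095-o(1)$. When it occurs, completing the run matches $v$ with an excellent partner. The result is stable for the true lists, because $v$ prefers this partner to every doctor it rejected.

Therefore, in expectation, at least $(0.055-o(1))n$ hospitals have an excellent stable partner but do not have one in $\mu^D$. Their partners in $\mu^D$ are all ambiguous.
\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

In the popularity model, the conclusion of Roth and Peranson holds for lists of length up to a constant times $\ln^2 n$, and this is the right order. Neither uneven popularities nor adversarial hospital preferences reduce the range by more than a constant factor.

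Two gaps remain. First, we have not determined the constant, which for one-to-one markets lies between $1/16$ and $100$. It would be interesting to know whether it is smaller for arbitrary popularities and hospital preferences than for the uniformly random market.

Second, Theorem~\ref{thm:main} contains a factor of $\ln^5 n$. For equal popularities and constant $k$, the bound of~\cite{IM15} has no such factor, and so is better than ours in that case. We conjecture that in every one-to-one popularity market, the expected number of ambiguous doctors is $e^{O(\sqrt k)}$, independently of $n$.

\appendix
\section{Missing Proofs}\label{sec:app}

\begin{proof} (Of Claim~\ref{clm:list}.)

(a) Give each hospital $w$ an independent exponential clock $X_w$ of rate $p_w$. Sorting the clocks generates the doctor's order. It suffices to prove the bound conditioned on $u$ being listed and on any one complete order of $O$.

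Given this order alone, the gaps $G_1,G_2,\dots$ between the successive rings of the clocks in $O$ are independent exponentials, and $G_1$, the time of the first ring, has rate $p(O)$. Consider the independent variables $G_1,G_2,\dots$ and $-X_w$ for $w\notin O$. The event $X_v<G_1$ is increasing in these variables, and the event that $u$ is listed is decreasing in them.

By Harris's inequality~\cite{Harris60}, an increasing event and a decreasing event of independent variables are negatively correlated. So the conditional probability that $v$ precedes all of $O$ is at most $\Pr[X_v<G_1]=p_v/(p_v+p(O))$.

(b) The conditioning event is a union of initial sequences of draws $s=(a_1,\dots,a_t)$, with $a_t=u$ and $t\le k$. Such a sequence has probability $\prod_rp_{a_r}/R_r$, where $R_r\ge1$ is the undrawn popularity before draw $r$.

Suppose $a_e=v$. Deleting $v$ gives a sequence $s'$ that is also in the conditioning event, and
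\[
\frac{\Pr[s]}{\Pr[s']}=\frac{p_v}{R_e}\prod_{r>e}\frac{R_r+p_v}{R_r}\le p_v(1+p_v)^k\le2p_v.
\]
Each $s'$ arises from at most $k$ sequences $s$. So the odds that $v$ precedes $u$ are at most $2kp_v$. If $v$ precedes all of $O$, then it precedes $u$.

(c) Let $s$ be a list of length $k$ that avoids $O\cup\{v\}$, and let $w$ be its entry of largest index. This index is at least $k$. Replace $w$ by $v$ to obtain a list $s'$.

At each position $r$ after the replaced one, the undrawn popularity increases by at most $p_w$. Moreover $R_r\ge(k-r+1)p_w$, since the entries in positions $r,\dots,k$ are all at least as popular as $w$. Therefore
\[
\frac{\Pr[s']}{\Pr[s]}\ \ge\ \frac{p_v}{p_w}\prod_{r=2}^k\frac{k-r+1}{k-r+2}\ =\ \frac{p_v}{kp_w}.
\]
The list $s$ is determined by $s'$ and $w$. Summing over $s'$ and $w$, and using~\eqref{eq:norm}, gives
\[
\Pr[\text{list avoids }O\cup\{v\}]\ \le\ \frac k{p_v}\,\Pr[\text{list avoids $O$ and contains }v].
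\]
So the conditional probability that $v$ is listed is at least $p_v/(p_v+k)\ge p_v/(2k)$.
\end{proof}

\end{document}
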